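# A short proof of the multilayer representation and of sharp surface spline approximation orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hangelbroek proved that a function on a smooth bounded domain is the sum of a polyharmonic volume potential, $m$ boundary layer potentials and a polynomial, with $L_p$ Sobolev bounds on the densities. He deduced that surface splines have $L_p$ approximation order $m+1/p$. We give a short proof of these results. The densities come from minimizing an energy. The minimum depends smoothly on reparametrizations of the boundary, and this reduces the $L_p$ bounds to Mikhlin's multiplier theorem. No elliptic regularity theory or pseudodifferential calculus is used. The proof also removes an $\varepsilon$ of smoothness from the approximation theorems for $p=1$ and $p=\infty$.

## 1. Results and background

Let $d\ge2$ and $m>d/2$. Let $\Omega\subset\mathbb R^d$ be a bounded domain with $C^\infty$ boundary $\Gamma$, outer normal $\mathbf n$ and exterior $\Omega^e=\mathbb R^d\setminus\overline\Omega$. Let $\phi$ be the fundamental solution of $\Delta^m$ that is a multiple of $|x|^{2m-d}$ for odd $d$, and of $|x|^{2m-d}\log|x|$ for even $d$. Write $\Pi_k$ for the polynomials of degree at most $k$.

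Sobolev, Bessel potential and Besov spaces are denoted by $W_p^k$, $H_p^s$ and $B^s_{p,q}$, and $H^s=H^s_2$. Put
$$\lambda_{2i}u=(\Delta^iu)|_\Gamma,\qquad \lambda_{2i+1}u=(\partial_{\mathbf n}\Delta^iu)|_\Gamma,\qquad \lambda=(\lambda_0,\dots,\lambda_{m-1}),$$
$$V_jg(x)=\int_\Gamma g(y)\,\lambda_{j,y}\phi(x-y)\,dS(y),\qquad Y=\prod_{k=0}^{m-1}H^{m-k-1/2}(\Gamma).$$
For a distribution $g$ on $\Gamma$, $V_jg$ means the convolution of $\phi$ with the distribution $v\mapsto\langle g,\lambda_jv\rangle$.

The energy on an open set $G$ is
$$a_G(u,v)=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\int_G\partial^\alpha u\,\partial^\alpha v.$$
For $f\in H^m(\Omega)$, let $Ef$ be the extension of $f$ to $\mathbb R^d$ of least energy.

**Theorem 1 (Dirichlet problem).** For $\psi\in Y$ there are $g_j\in H^{j+1/2-m}(\Gamma)$ and $P\in\Pi_{m-1}$ such that $u=\sum_{j<m}V_jg_j+P$ lies in $H^m_{\rm loc}(\mathbb R^d)$ and satisfies $\Delta^mu=0$ off $\Gamma$ and $\lambda u=\psi$. For all $s\in\mathbb R$ and $1<p<\infty$,
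$$\|g_j\|_{H_p^{s+j+1-2m}(\Gamma)}\le C\max_k\|\psi_k\|_{H_p^{s-k}(\Gamma)}.$$
If $\psi$ is smooth, then the $g_j$ are smooth and $u\in C^{m-1}(\mathbb R^d)$.

**Theorem 2 (multilayer representation).** There are linear operators $N_0,\dots,N_{m-1}$ with the following properties.

(a) The map $N_j:B_{p,1}^{s+2m-1-j+1/p}(\Omega)\to H_p^s(\Gamma)$ is bounded for $s\ge0$ and $1<p<\infty$. For all $1\le p\le\infty$, $N_j$ maps both $B_{p,1}^{2m-1-j+1/p}(\Omega)$ and $W_p^{2m}(\Omega)$ boundedly into $L_p(\Gamma)$.

(b) For $f\in W_p^{2m}(\Omega)$, $1\le p\le\infty$, the distribution
$$\langle\mu_f,v\rangle=\int_\Omega v\,\Delta^mf+\sum_{j<m}\int_\Gamma N_jf\,\lambda_jv\,dS$$
annihilates $\Pi_{m-1}$, and $Ef=\phi*\mu_f+P_f$ with $P_f\in\Pi_{m-1}$. In particular,
$$f(x)=\int_\Omega\Delta^mf(y)\,\phi(x-y)\,dy+\sum_{j<m}V_jN_jf(x)+P_f(x)\tag{1}$$
almost everywhere in $\Omega$, and everywhere if $f\in C^{2m}(\overline\Omega)$.

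For a finite set $\Xi\subset\Omega$, let $h=\sup_{x\in\Omega}\operatorname{dist}(x,\Xi)$. Let $S(\Xi)$ consist of the functions $\sum_{\xi\in\Xi}A_\xi\phi(\cdot-\xi)+P$, where $P\in\Pi_{m-1}$ and $\sum A_\xi q(\xi)=0$ for all $q\in\Pi_{m-1}$.

**Theorem 3 (approximation).** Let $1\le p\le\infty$ and $h\le h_0(\Omega,m)$.

(a) For $f\in B_{p,1}^{m+1/p}(\Omega)$,
$$\operatorname{dist}_{L_p(\Omega)}(f,S(\Xi))\le Ch^{m+1/p}\|f\|_{B_{p,1}^{m+1/p}(\Omega)}.$$

(b) Let $0<\rho\le h$. Suppose that every point of $\Omega$ within $12m^2\rho$ of $\Gamma$ lies within $\rho$ of $\Xi$. Then there is a linear map $T_\Xi:W_p^{2m}(\Omega)\to S(\Xi)$ with
$$\|f-T_\Xi f\|_{L_p(\Omega)}\le C\Big(h^{2m}\|\Delta^mf\|_{L_p(\Omega)}+\sum_{j<m}\rho^{2m-1-j+1/p}\|N_jf\|_{L_p(\Gamma)}\Big).\tag{2}$$
If $\rho=h^{2m/(m+1/p)}$, the error is therefore at most $Ch^{2m}\|f\|_{W_p^{2m}(\Omega)}$.

### Previous results

Duchon [Du] obtained the approximation order $\min(m,m-d/2+d/p)$. Johnson showed that the order cannot in general exceed $m+1/p$ [J1], and attained this order for $1\le p\le2$ [J2].

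Hangelbroek [H] reached the order $m+1/p$ for all $p$ by means of (1). The statements above correspond to his as follows.

- Theorem 1 contains his Theorem 2.2 and Corollary 2.3.
- Theorem 2 contains his main representation result, Theorem 2.4.
- Theorem 3 contains his Theorems 7.2–7.5. The hypothesis in (b) is the one formulated just before his Theorem 7.5 and used to derive it.

His proof is the only one I know of these theorems in full. It first establishes boundary regularity and jump relations for layer potentials. It then computes the principal symbols of an $m\times m$ system of boundary operators and proves ellipticity with a determinant identity from [HL]. A parametrix, interior and exterior uniqueness theorems, and Fredholm theory complete the argument.

For $p=2$, Löhndorf and Melenk [LM] gave a short proof of Johnson's estimate by applying elliptic boundary regularity [ADN] to $Ef$. For general $p$ one could similarly invoke the calculus of elliptic boundary problems [BdM], in which Dirichlet-to-Neumann maps are known to be pseudodifferential. In both cases the cited theory contains the main difficulty.

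### What is new

The contribution is the proof. Lemmas 4 and 5 below replace all of the machinery just listed, and both are proved in full. We never invert a boundary integral operator, and we never need regularity of a solution up to the boundary. As a by-product, Theorem 3(a) holds on $B_{1,1}^{m+1}$ and $B_{\infty,1}^m$, where [H] assumes $B_{1,1}^{m+1+\varepsilon}$ and $C^{m+\varepsilon}$.

Several ideas are borrowed.

- The variational view of layer potentials is classical [CW, Ba]. The splitting of the energy of $Ef$ appears in [LM].
- Lemma 4 is a form of Nirenberg's method of tangential translations [N], in the spirit of Cordes's smoothness under group actions [Co].
- Lemma 5 is a version for bilinear forms of the commutator criterion of Beals, Dunau and Coifman–Meyer; see [Be, CM, Tu].
- Section 5 follows the discretization in [DR, H] and the norming set argument in [W, Ch. 3].

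### Standard facts used

We use Poincaré's inequality and the basic properties of the function spaces. These include the embeddings $B^s_{p,1}\subset H_p^s$ and $B^k_{p,1}\subset W_p^k\subset B^t_{p,1}$ for $t<k$, and the Sobolev embedding $W_1^{2m}(\Omega)\subset H^m(\Omega)$. We also use the following three facts, where $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$.

**(F1) Traces** [T1, §§2.7.2, 3.3.3; T2, §4.4.3]. The map $\gamma u=(\partial_{\mathbf n}^ku|_\Gamma)_{k<m}$ sends $H^m$ on either side of $\Gamma$ boundedly onto $Y$. Two $H^m$ functions on opposite sides glue to an $H^m$ function exactly when their traces agree.

For $1\le p\le\infty$, restriction maps $B_{p,1}^{t+1/p}(\Omega)$ boundedly into $B_{p,1}^t(\Gamma)$ if $t>0$, and into $L_p(\Gamma)$ if $t=0$. For $p=1$ and integer $t$, one may replace $B_{1,1}^{t+1}(\Omega)$ by $W_1^{t+1}(\Omega)$ (Gagliardo and Uspenskii; see [LS]).

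**(F2) Multipliers** [T1, §§2.3.7–2.3.8; T2, §4.2.2]. Let $A^s$ denote $H_p^s(\mathbb R^n)$ with $1<p<\infty$, or $B_{p,1}^s(\mathbb R^n)$ with $1\le p\le\infty$. For $N$ large enough, the Fourier multiplier $M(D):A^{s+\kappa}\to A^s$ has norm at most
$$C\max_{|\alpha|\le N}\sup_\eta\langle\eta\rangle^{|\alpha|-\kappa}|\partial^\alpha M(\eta)|.$$
Multiplication by a function $\chi$ has norm at most $C\|\chi\|_{C^N}$ on $A^s$.

**(F3) Markov's inequality** [K]. On a ball of radius $R$, every $q\in\Pi_k$ satisfies $\max|\nabla q|\le k^2R^{-1}\max|q|$.

Finally, direct differentiation of $\phi$ gives
$$\begin{aligned}|\partial^\beta\phi(x)|&\le C|x|^{3/2-d}&&\text{for }|\beta|\le2m-2\text{ and }x\text{ in a bounded set},\\ |\partial^\beta\phi(x)|&\le C|x|^{2m-d-|\beta|}&&\text{for }|\beta|\ge2m.\end{aligned}\tag{3}$$

## 2. The minimal energy under boundary flows

Near $\Gamma$ use the collar coordinates $(y,r)\mapsto y+r\mathbf n(y)$, $|r|<\epsilon$, so that $\gamma_ku=\partial_r^ku|_{r=0}$. The restriction to $\Gamma$ of a differential operator of order $l$ has the form $\sum_{k\le l}L_k\gamma_k$, where $L_k$ is a differential operator on $\Gamma$ of order at most $l-k$.

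The coefficient of $\partial_r^2$ in $\Delta$ is $1$. Hence
$$\gamma=L\lambda,\tag{4}$$
where $L$ and $L^{-1}$ are lower triangular matrices with unit diagonal, whose $(j,k)$ entries are differential operators on $\Gamma$ of order at most $j-k$. In particular, $L$ is an automorphism of $Y$.

Let $G$ be either $\mathbb R^d$ or $\Omega^e$. Fix an open ball $U$ containing $\overline\Omega$ and the collar. Let $W=W(G)$ be the Hilbert space of functions that are $H^m$ on bounded parts of $G$ and have finite norm
$$\|u\|_W^2=a_G(u,u)+\|u\|_{H^m(G\cap U)}^2.$$
It contains the restrictions to $G$ of $C_c^\infty(\mathbb R^d)$ and of $\Pi_{m-1}$. By (F1), $\gamma$ maps $W$ onto $Y$.

If $u\in W_0:=\ker\gamma$, then all derivatives of $u$ of order less than $m$ vanish on $\Gamma$. Every component of $U\setminus\Gamma$ has a component of $\Gamma$ in its boundary. Poincaré's inequality therefore shows that $a_G$ is coercive on $W_0$.

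It follows that for each $\psi\in Y$ there is a unique $u_\psi\in W$ of least energy with $\gamma u_\psi=\psi$, and that $a_G(u_\psi,W_0)=0$. The bounded symmetric form $b(\psi,\psi')=a_G(u_\psi,u_{\psi'})$ on $Y$ thus satisfies
$$a_G(u_\psi,v)=b(\psi,\gamma v)\qquad(v\in W).\tag{5}$$

For a smooth vector field $X$ and a bilinear form $c$ on smooth functions, define
$$(\delta_Xc)(u,v)=c(Xu,v)+c(u,Xv).$$
On vector-valued functions $X$ acts componentwise.

**Lemma 4.** For all smooth vector fields $X_1,\dots,X_l$ on $\Gamma$, the form $\delta_{X_1}\cdots\delta_{X_l}b$ is bounded on $Y\times Y$.

*Proof.* For $t\in\mathbb R^l$, let $\varphi_t=e^{t_1X_1}\circ\dots\circ e^{t_lX_l}$ be the composition of the flows. Choose $\omega\in C_c^\infty(-\epsilon,\epsilon)$ equal to $1$ near $0$. Extend $\varphi_t$ to a diffeomorphism $\Phi_t$ of $\mathbb R^d$ by setting
$$\Phi_t(y,r)=(\varphi_{\omega(r)t}(y),r)$$
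in the collar, and $\Phi_t=\mathrm{id}$ elsewhere. Then $u\mapsto u\circ\Phi_t$ is an automorphism of $W$, and $\gamma(u\circ\Phi_t)=(\gamma u)\circ\varphi_t$. With $a_t(u,v)=a_G(u\circ\Phi_t,v\circ\Phi_t)$, this gives
$$b(\psi\circ\varphi_t,\psi\circ\varphi_t)=\min_{\gamma u=\psi}a_t(u,u).\tag{6}$$

By the chain rule and a change of variables,
$$a_t(u,v)=a_G(u,v)+\sum_{|\alpha|,|\beta|\le m}\int_Gc_{\alpha\beta}(t,x)\,\partial^\alpha u(x)\,\partial^\beta v(x)\,dx.$$
The coefficients are smooth in $(t,x)$ and vanish for $x$ outside a fixed compact subset of $U$. So $t\mapsto a_t$ is $C^\infty$ in the norm of bounded forms on $W$.

Identify $W$ with $W_0\oplus Y$ using a bounded right inverse of $\gamma$. Represent $a_t$ by the block operator
$$\begin{pmatrix}A_t&B_t\\B_t^*&C_t\end{pmatrix}.$$
For small $t$, $A_t$ is positive and invertible. Completing the square in (6) and polarizing gives
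$$b(\psi\circ\varphi_t,\psi'\circ\varphi_t)=\big((C_t-B_t^*A_t^{-1}B_t)\psi,\psi'\big)_Y.$$
The operator on the right is $C^\infty$ in $t$ in operator norm.

Take $\psi,\psi'$ smooth and apply $\partial_{t_1}\cdots\partial_{t_l}$ at $t=0$. The left side becomes $(\delta_{X_1}\cdots\delta_{X_l}b)(\psi,\psi')$. The right side is bounded by $C\|\psi\|_Y\|\psi'\|_Y$. ∎

## 3. From $L_2$ bounds to $L_p$ bounds

Say that a linear operator on the distributions on $\Gamma$ *has order $\kappa$* if it maps $A^{s+\kappa}(\Gamma)$ boundedly into $A^s(\Gamma)$ for every real $s$ and each scale $A$ in (F2). A differential operator of order $\kappa$ has this property, and orders add under composition.

**Lemma 5.** Let $\sigma,\tau\ge0$, and let $b$ be a bilinear form on $C^\infty(\Gamma)$. Suppose that $b$ and all the forms $\delta_{X_1}\cdots\delta_{X_l}b$ are bounded on $H^\sigma(\Gamma)\times H^\tau(\Gamma)$. Then $b(u,v)=\langle Tu,v\rangle$ for an operator $T$ of order $\sigma+\tau$.

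*Proof.* Extend $b$ complex-bilinearly and put $n=d-1$. Take a finite partition of unity so fine that any two of its supports lie in a common chart, which may be disconnected. It suffices to treat a form $b(\chi_1u,\chi_2v)$ with both cutoffs supported in one chart. We identify this chart with an open subset of $\mathbb R^n$.

Let $\mathcal F$ be the span of all forms
$$(u,v)\mapsto b'(\chi u,\chi'v),\qquad u,v\in C^\infty(\mathbb R^n),$$
where $b'$ is $b$ or one of its iterated derivatives, and $\chi,\chi'$ are test functions in the chart. This space is closed under multiplication of either argument by a smooth function.

It is also closed under $\delta_X$ for every smooth vector field $X$ on $\mathbb R^n$. Indeed, choose a field $\tilde X$ on $\Gamma$ that agrees with $X$ near the two supports. Then $\delta_X$ of the displayed form equals
$$(\delta_{\tilde X}b')(\chi u,\chi'v)-b'((X\chi)u,\chi'v)-b'(\chi u,(X\chi')v).$$

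Put $e_\eta(x)=e^{ix\cdot\eta}$. For $c\in\mathcal F$ define the smooth function
$$\hat c(\eta,\theta)=c(e_\eta,e_{-\eta-\theta}).$$
Since $\|\chi e_\eta\|_{H^\sigma}\le C\langle\eta\rangle^\sigma$, we have
$$|\hat c(\eta,\theta)|\le C\langle\eta\rangle^\sigma\langle\eta+\theta\rangle^\tau\le C\langle\eta\rangle^{\sigma+\tau}\langle\theta\rangle^\tau.\tag{7}$$

The space $\{\hat c:c\in\mathcal F\}$ is closed under $\partial_{\eta_k}$ and $\partial_{\theta_k}$, because these derivatives only insert factors $\pm ix_k$ into the arguments. Moreover,
$$\widehat{\delta_{\partial_j}c}=-i\theta_j\hat c,\qquad \widehat{\delta_{x_k\partial_j}c}=\eta_j\partial_{\eta_k}\hat c+\theta_j\partial_{\theta_k}\hat c.$$
So the space is also closed under multiplication by $\theta_j$ and under $\eta_j\partial_{\eta_k}$. By induction on $|\alpha|$, it is closed under $\eta^\beta\partial_\eta^\alpha$ whenever $|\beta|\le|\alpha|$. All its members satisfy (7), and therefore
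$$|\partial_\eta^\alpha\hat c(\eta,\theta)|\le C_{\alpha,N}\langle\eta\rangle^{\sigma+\tau-|\alpha|}\langle\theta\rangle^{-N}\qquad\text{for all }\alpha,N.\tag{8}$$

Now let $c(u,v)=b(\chi_1u,\chi_2v)$. For test functions $u,v$, Fourier inversion gives
$$\begin{aligned}c(u,v)&=(2\pi)^{-2n}\iint\hat c(\eta,\theta)\,\hat u(\eta)\,\hat v(-\eta-\theta)\,d\eta\,d\theta\\&=(2\pi)^{-n}\iint v(x)\,e_\theta(x)\,[\hat c(D,\theta)u](x)\,dx\,d\theta.\end{aligned}$$
Write $dS=J\,dx$, and let $\zeta$ be a test function in the chart that equals $1$ on the supports of $\chi_1$ and $\chi_2$. Then $c$ is represented on $\Gamma$ by
$$Tu=(2\pi)^{-n}\int\zeta J^{-1}e_\theta\;\hat c(D,\theta)(\zeta u)\,d\theta.$$

By (8) and (F2), the norm of $\hat c(D,\theta):A^{s+\sigma+\tau}\to A^s$ decays faster than every power of $\langle\theta\rangle$. The same holds for its $\theta$-derivatives. The norm of multiplication by $\zeta J^{-1}e_\theta$ grows at most polynomially. Hence the integral converges in operator norm, and $T$ has order $\sigma+\tau$. ∎

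**Proposition 6.** Let $G$ be $\mathbb R^d$ or $\Omega^e$. There are operators $\Lambda_{jk}^G$ of order $2m-1-j-k$, for $0\le j,k<m$, with the following property. If $u\in W(G)$ has least energy subject to $\lambda u=\psi\in Y$, then
$$(-1)^ma_G(u,v)=\sum_{j,k<m}\langle\Lambda_{jk}^G\psi_k,\lambda_jv\rangle\qquad(v\in W(G)).\tag{9}$$

*Proof.* By Lemma 4, Lemma 5 applies to each entry of the form $b$ in (5), with $\sigma=m-k-\frac12$ and $\tau=m-j-\frac12$. Thus
$$b(\psi,\psi')=\sum_{j,k}\langle T_{jk}\psi_k,\psi'_j\rangle,$$
where $T_{jk}$ has order $2m-1-j-k$. By density this holds on $Y\times Y$.

By (4) and (5), we may take $\Lambda^G=(-1)^mL^{\rm t}TL$. Each term of its $(j,k)$ entry has order
$$(j'-j)+(2m-1-j'-k')+(k'-k)=2m-1-j-k.\qquad∎$$

## 4. Proofs of Theorems 1 and 2

The following standard lemma turns an energy identity into a potential representation.

**Lemma 7.** Let $F\in W(\mathbb R^d)$, and let $\mu$ be a compactly supported distribution. Suppose that $(-1)^ma_{\mathbb R^d}(F,v)=\langle\mu,v\rangle$ for all $v\in C_c^\infty(\mathbb R^d)+\Pi_{m-1}$. Then $\mu$ annihilates $\Pi_{m-1}$, and $F-\phi*\mu\in\Pi_{m-1}$.

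*Proof.* Testing with polynomials gives the first claim. Testing with $C_c^\infty$ gives $\Delta^mF=\mu$.

Let $|\alpha|=m$. The tempered distribution $w=\partial^\alpha F-\partial^\alpha\phi*\mu$ satisfies $\Delta^mw=0$. Its Fourier transform is supported at the origin, so $w$ is a polynomial.

For large $|x|$ we have $\partial^\alpha\phi*\mu(x)=\langle\mu,\partial^\alpha\phi(x-\cdot)\rangle$. Subtract from the test function its Taylor polynomial of degree $m-1$ at the origin. Then (3) shows that this quantity is $O(|x|^{-d})$. So $w$ is square integrable near infinity, and hence $w=0$. ∎

**Proof of Theorem 1.** Let $u\in W(\mathbb R^d)$ have least energy subject to $\lambda u=\psi$, and put
$$g_j=\sum_k\Lambda_{jk}^{\mathbb R^d}\psi_k.$$
By (9) and Lemma 7, $u=\sum_jV_jg_j+P$. In particular, $\Delta^mu=0$ off $\Gamma$. The estimates for $g_j$, and its smoothness when $\psi$ is smooth, follow from the orders of the $\Lambda_{jk}^{\mathbb R^d}$.

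By (3), the kernels $\partial^\beta\phi(x-\cdot)$ with $|\beta|\le2m-2$ are uniformly integrable on $\Gamma$ for $x$ in bounded sets. So $u\in C^{m-1}(\mathbb R^d)$ when the $g_j$ are bounded. ∎

**Proof of Theorem 2.** For smooth $f$ and $v$, integrate $a_\Omega(f,v)$ by parts $m$ times. The boundary terms are smooth multiples of $\partial^\alpha f\,\partial^\beta v$ with $|\alpha|+|\beta|=2m-1$ and $|\beta|<m$.

By (4), $\partial^\beta v|_\Gamma$ is a sum, over $j\le|\beta|$, of tangential operators of order at most $|\beta|-j$ applied to $\lambda_jv$. Transposing these operators gives Green's formula
$$(-1)^ma_\Omega(f,v)=\int_\Omega v\,\Delta^mf+\sum_{j<m}\int_\Gamma Q_jf\,\lambda_jv\,dS.\tag{10}$$
Here $Q_j$ is a differential operator of order at most $2m-1-j$, followed by restriction to $\Gamma$. By density, (10) holds for $f\in W_1^{2m}(\Omega)$. Define
$$N_jf=Q_jf+\sum_{k<m}\Lambda_{jk}^{\Omega^e}\lambda_kf.$$

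(a) Let $f\in B_{p,1}^{s+2m-1-j+1/p}(\Omega)$, with $s\ge0$ and $1\le p\le\infty$. By (F1), $Q_jf$ lies in $B_{p,1}^s(\Gamma)$ if $s>0$, and in $L_p(\Gamma)$ if $s=0$. Since $2m-1-j-k\ge1$, (F1) also gives
$$\lambda_kf\in B_{p,1}^{s+2m-1-j-k}(\Gamma),\qquad\text{and so}\qquad\Lambda_{jk}^{\Omega^e}\lambda_kf\in B_{p,1}^s(\Gamma).$$
All these maps are bounded. The embeddings $B_{p,1}^s\subset H_p^s$ and $B_{p,1}^0\subset L_p$ give the assertions about Besov spaces.

For $p>1$, the assertion about $W_p^{2m}$ follows from $W_p^{2m}\subset B_{p,1}^{2m-1+1/p}$. For $p=1$, the last sentence of (F1) gives $Q_jf\in L_1(\Gamma)$ and $\lambda_kf\in B_{1,1}^{2m-1-k}(\Gamma)$, and we conclude in the same way.

(b) We have $f\in W_1^{2m}(\Omega)\subset H^m(\Omega)$. By the gluing statement in (F1), $Ef$ equals, on $\Omega^e$, the function of least energy with boundary data $\lambda f$. Adding (10) to (9) for $G=\Omega^e$ gives
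$$(-1)^ma_{\mathbb R^d}(Ef,v)=\langle\mu_f,v\rangle\qquad(v\in C_c^\infty(\mathbb R^d)+\Pi_{m-1}).$$
Now apply Lemma 7.

If $f\in C^{2m}(\overline\Omega)$, all densities in (1) are bounded, by (a). Both sides of (1) are then continuous, so they agree everywhere. ∎

**Remark.** The extension formula of [H, Theorem 8.2] follows as well. Let $f\in H^m(\Omega)$, and let $u$ be the function constructed in Theorem 1 for $\psi=\lambda f$. By gluing, $u$ also minimizes the exterior energy, so $u=Ef$ on $\Omega^e$. Thus $z=Ef-u$ is the extension of $f-u|_\Omega$ by zero. Since $z$ has compact support,
$$Ef=\phi*\Delta^mz+\sum_{j<m}V_jg_j+P.$$

## 5. Proof of Theorem 3

We prove (b) by discretizing (1), and then deduce (a).

**Local polynomial reproduction.** Let $y\in\Gamma$ and put $K=12m^2+1$. For small $\rho$ there is a closed ball $\mathcal B\subset\overline\Omega$ of radius $6m^2\rho$ that contains $y$.

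Given $q\in\Pi_{2m}$, let $x_0$ maximize $|q|$ on $\mathcal B$. By hypothesis some $\xi\in\Xi$ lies within $\rho$ of $x_0$. Taylor's formula at $x_0$ and repeated use of (F3) give
$$|q(\xi)-q(x_0)|\le\sum_{k\ge1}\frac{\rho^k}{k!}\Big(\frac{4m^2}{6m^2\rho}\Big)^k|q(x_0)|=(e^{2/3}-1)|q(x_0)|.$$
Since $e^{2/3}<1.95$, we get $\max_{\mathcal B}|q|\le20|q(\xi)|$. Using (F3) again,
$$|\lambda_jq(y)|\le C\rho^{-j}\max\{|q(\xi)|:\xi\in\Xi,\ |\xi-y|\le K\rho\}.$$

By Hahn–Banach there are numbers $c_j(y,\xi)$, vanishing for $|\xi-y|>K\rho$, such that
$$\sum_\xi|c_j(y,\xi)|\le C\rho^{-j},\qquad\sum_\xi c_j(y,\xi)q(\xi)=\lambda_jq(y)\quad(q\in\Pi_{2m}).\tag{11}$$
The admissible pairs $(y,c_j(y,\cdot))$ form a compact set. Choosing the lexicographically least coefficient vector therefore makes $c_j$ Borel measurable in $y$.

For $y\in\Omega$, the same argument with $j=0$ and $h$ in place of $\rho$ gives coefficients $c(y,\xi)$ that reproduce $q(y)$. Define
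$$T_\Xi f=\sum_\xi A_\xi\phi(\cdot-\xi)+P_f,$$
$$A_\xi=\int_\Omega c(y,\xi)\Delta^mf(y)\,dy+\sum_{j<m}\int_\Gamma c_j(y,\xi)N_jf(y)\,dS(y).$$
For $q\in\Pi_{m-1}$ we have $\sum A_\xi q(\xi)=\langle\mu_f,q\rangle=0$. Hence $T_\Xi f\in S(\Xi)$.

**The error kernels.** By (1), the $j$th boundary term of $f-T_\Xi f$ is the integral of $N_jf$ against
$$R_j(x,y)=\lambda_{j,y}\phi(x-y)-\sum_\xi c_j(y,\xi)\phi(x-\xi).$$
We claim that
$$|R_j(x,y)|\le C\rho^{2m-d-j}\,w(|x-y|/\rho),\qquad w(t)=\min(t^{3/2-d},t^{-d-1}).\tag{12}$$

The difference $\phi(z)-\rho^{2m-d}\phi(z/\rho)$ lies in $\Pi_{2m}$, so by (11) it does not contribute to $R_j$. We may therefore rescale to $\rho=1$.

If $|x-y|\le2K$, then (12) follows from (11), the first bound in (3), and the local boundedness of $\phi$. If $|x-y|>2K$, subtract from $\phi(x-\cdot)$ its Taylor polynomial of degree $2m$ at $y$. By (3), the remainder is $O(|x-y|^{-d-1})$ at every $\xi$ involved, and $\lambda_j$ of the remainder vanishes at $y$. This proves (12).

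The part of $\Gamma$ in any ball of radius $t$ has measure at most $Ct^{d-1}$. Summing (12) over dyadic shells gives
$$\sup_y\int_\Omega|R_j(x,y)|\,dx\le C\rho^{2m-j},\qquad\sup_x\int_\Gamma|R_j(x,y)|\,dS(y)\le C\rho^{2m-j-1}.$$
By Schur's test, $R_j$ defines an operator $L_p(\Gamma)\to L_p(\Omega)$ of norm at most $C\rho^{2m-1-j+1/p}$.

The volume error kernel satisfies (12) with $j=0$ and $h$ in place of $\rho$. Both of its Schur integrals are $O(h^{2m})$. This proves (2). The last claim of (b) follows from Theorem 2(a).

**Proof of (a).** Put $t_0=m+1/p$ and $\|f\|=\|f\|_{B_{p,1}^{t_0}(\Omega)}$. Extend $f$ to $\mathbb R^d$ with comparable norm, and take its Littlewood–Paley decomposition $\sum_{k\ge0}f_k$. Then
$$\sum_k2^{kt_0}\|f_k\|_{L_p}\le C\|f\|.$$
The smooth function $f^h=\sum_{2^kh\le1}f_k$ satisfies $\|f-f^h\|_{L_p}\le Ch^{t_0}\|f\|$. For each $t\ge t_0$ it also satisfies
$$h^t\|f^h\|_{B_{p,1}^t}\le C\sum_{2^kh\le1}(2^kh)^t\|f_k\|_{L_p}\le Ch^{t_0}\|f\|.$$

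Apply (2) to $f^h$ with $\rho=h$, which is always admissible. By Theorem 2(a), each term on the right is at most $Ch^t\|f^h\|_{B_{p,1}^t}$, where $t=2m$ or $t=2m-1-j+1/p$. All these exponents are at least $t_0$. Hence
$$\|f-T_\Xi f^h\|_{L_p(\Omega)}\le Ch^{m+1/p}\|f\|.\qquad∎$$
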